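# Sharp Lusin–Lipschitz estimates for steady incompressible flows in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal Lusin–Lipschitz estimate for flows of autonomous divergence-free planar fields. Up to time $T$ and outside a set of measure $\varepsilon$, the flow of a BV field has Lipschitz constant at most $C\exp(CT|Db|(\mathbb R^2)/\varepsilon)$. For $W^{1,p}$ fields with $p>1$, the exponent in the Crippa–De Lellis estimate can be replaced by its square root. Both bounds are sharp. We also make the constant in the linear growth theorem of Bonicatto and Marconi explicit, and show that it cannot depend only on the total variation.

## 1. Introduction

Let $b\in L^\infty(\mathbb R^2;\mathbb R^2)$ be time-independent and divergence-free. Fix $p\in[1,\infty)$ and assume $\|Db\|_p<\infty$, where $\|Db\|_1$ denotes the total variation. Let $X_t$, $t\in\mathbb R$, be the regular Lagrangian flow [A]. For $T,\varepsilon>0$ put
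$$\lambda=\frac{T\|Db\|_p}{\varepsilon^{1/p}}.$$

### Previous results

- Bonicatto and Marconi [BM] treat compactly supported BV fields. For every $\varepsilon$ they find a set $E$ with $|E|\le\varepsilon$ such that
$$\operatorname{Lip}(X_t|_{\mathbb R^2\setminus E})\le C(\varepsilon,b)(1+t)\qquad(t\ge0).\tag{1.1}$$
They point out that they can neither make the dependence on $\varepsilon$ explicit nor show that the constant depends on $b$ only through its total variation.
- Marconi [M] and Bruè, Coti Zelati and Marconi [BCM] prove BV and Sobolev bounds for the flow, with linear growth, on invariant sets where a continuous field stays away from zero. The constants again depend on the particular field.
- For $p>1$, Crippa and De Lellis [CD] bound the Lipschitz constant by $\exp(C\lambda)$, also for time-dependent fields. In that class exponential growth is optimal [ACM].
- The same bound for $p=1$ would imply the inequality in Bressan's mixing conjecture [Br]. That inequality is known for time-dependent shears [Co], and asymptotically in time for time-periodic Sobolev fields [BCJ]. For general BV fields there is a mixing bound of tower type [HS]. A recent preprint [S] announces superexponential mixing in its title; I have not seen its text.

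To my knowledge, even for steady planar fields, no Lusin–Lipschitz bound in terms of the total variation alone was known. For $p>1$, the best bound in terms of $\|Db\|_p$ was $\exp(C\lambda)$.

### New results

Set $\omega_1(\lambda)=\lambda$, and $\omega_p(\lambda)=\sqrt\lambda$ for $p>1$.

**Theorem 1 (uniform estimate).** For all $T,\varepsilon>0$ there is a set $E$ with $|E|\le\varepsilon$ such that
$$\operatorname{Lip}(X_t|_{\mathbb R^2\setminus E})\le\exp\big(C_p(1+\omega_p(\lambda))\big)\qquad\text{for all }|t|\le T.$$
The constant $C_p$ depends only on $p$. The same statement holds on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$.

**Theorem 2 (explicit linear growth).** Let $b$ have compact support and total variation $m$. Given $\varepsilon>0$, choose $\delta>0$ with $|\{0<|b|<\delta\}|\le\varepsilon/4$. There is a set $E$ with $|E|\le\varepsilon$ such that, with an absolute constant $C$,
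$$\operatorname{Lip}(X_t|_{\mathbb R^2\setminus E})\le C\exp\Big(\frac{Cm^2}{\varepsilon\delta^2}\Big)\Big(1+\frac{m|t|}{\varepsilon}\Big)\qquad\text{for all }t\in\mathbb R.$$

**Theorem 3 (sharpness).** There are absolute constants $\varepsilon_0,c,R_0>0$ with the following property. For every large $T$ there are smooth divergence-free fields, supported in $B(0,R_0)$ and with $\|b\|_\infty+\|Db\|_1\le1$, that satisfy respectively:

(a) $\operatorname{Lip}(X_T|_{\mathbb R^2\setminus E})\ge e^{cT}$ whenever $|E|\le\varepsilon_0$;

(b) $\|Db\|_\infty\le1$, and $\operatorname{Lip}(X_T|_{\mathbb R^2\setminus E})\ge e^{c\sqrt T}$ whenever $|E|\le\varepsilon_0$.

Rescaling space and time leaves $\lambda$ unchanged, so the order of growth of $\omega_p$ is optimal for every $p$. Theorem 3 also answers the question left open in [BM] in the negative: the constant in (1.1) cannot be bounded in terms of $\varepsilon$, the support and the total variation, or even the Lipschitz norm. I do not claim that the dependence on $\delta$ in Theorem 2 is optimal.

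**Corollary 4 (mixing).** On $\mathbb T^2$ let $A=\{0<x_2<1/2\}$ and $k\in(0,1/2)$. Suppose that $X_T(A)$ occupies a proportion between $k$ and $1-k$ of every disc of radius $\eta$, where $\eta\le\eta_0(k,p)$. Then
$$T\|Db\|_1\ge c_k|\log\eta|,\qquad T\|Db\|_p\ge c_{k,p}|\log\eta|^2\quad(p>1).$$
In particular, Bressan's inequality holds for steady divergence-free planar fields.

The upper bounds come from controlling the Lipschitz constant by a power of the ratio between the largest and the smallest speed along a typical trajectory. This ratio is of order $e^{C\lambda}$ at worst in BV, but only $e^{C\sqrt\lambda}$ when $p>1$.

## 2. Preliminaries

In Sections 2–4, $b=\nabla^\perp H$ is smooth and bounded, with bounded derivatives. Put $f=|Db|$ (Euclidean norm) and $g=Mf\ge f$, where $M$ is the centred Hardy–Littlewood maximal operator. We use the standard inequality
$$|b(z)-b(z')|\le C(g(z)+g(z'))|z-z'|.\tag{2.1}$$

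For locally Lipschitz $u$ on the plane,
$$\int_0^r\max_{\partial B(z,s)}|u-u(z)|\,ds\le Cr^2M|Du|(z).\tag{2.2}$$
Indeed, for almost every $s$ the maximum is at most the mean over the circle plus $\int_{\partial B(z,s)}|Du|$. The mean is at most $C\int_{B(z,s)}|Du(\xi)||\xi-z|^{-1}d\xi\le CsM|Du|(z)$. Integration in $s$ gives (2.2).

Applying (2.2) to $\nabla H$ and integrating along a ray, we obtain
$$|H(z')-H(z)-\nabla H(z)\cdot(z'-z)|\le Cg(z)|z'-z|^2.\tag{2.3}$$

Since $\frac d{ds}b(X_sx)=Db(X_sx)\,b(X_sx)$, for $s,s'$ in an interval $I$ we have
$$|b(X_sx)-b(X_{s'}x)|\le\Big(\exp\int_If(X_ux)\,du-1\Big)|b(X_{s'}x)|.\tag{2.4}$$

Finally, incompressibility gives $\int\!\!\int_IF(X_sx)\,ds\,dx=|I|\int F$ for $F\ge0$. We combine this with Chebyshev's inequality without further comment.

## 3. The estimate in terms of the total variation

**Proposition 5.** Let $f\in L^1$ and $\Lambda\ge2$. There is a set $G$ with $|\mathbb R^2\setminus G|\le C\|f\|_1/\log\Lambda$ such that
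$$|X_tx-X_ty|\le\Lambda^C(1+|t|)|x-y|\tag{3.1}$$
for $x,y\in G$ and $|t|\le1$. If $x$ and $y$ are both periodic with periods at most $1$, then (3.1) holds for all $t$.

Two ideas come from [BM]: joining level curves by short segments, and using a maximal function in the variable $H$. Periods are compared by the divergence theorem in [BCM]. Here we localize these arguments so that every loss is a power of $\Lambda$.

In this section $a\lesssim a'$ means $a\le\Lambda^Ca'$ with $C$ absolute.

### Step 1. Good trajectories

Let
$$G_0=\Big\{x:\ g(x)\le\Lambda,\ \int_{-2}^2f(X_sx)\,ds\le\log\Lambda\Big\}.$$
Its complement has measure at most $C\|f\|_1/\log\Lambda$. For $x\in G_0$,
$$\frac{|b(x)|}{\Lambda}\le|b(X_sx)|\le\Lambda|b(x)|\quad(|s|\le2),\qquad \operatorname{diam}X_{[0,1]}x\ge\frac{|b(x)|}{8\Lambda^2}.\tag{3.2}$$
The speed bounds follow from (2.4). For the diameter, divide $[0,1]$ into $\lceil4\log\Lambda\rceil\le4\Lambda$ equal intervals. On one of them $\int f(X_sx)\,ds\le1/4$, so there the velocity differs from its initial value by at most half the initial speed.

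Let $x,y\in G_0$ with $|b(y)|\le|b(x)|$. In both situations of the proposition,
$$|X_tx-X_ty|\le|x-y|+2\Lambda|b(x)|.$$
It therefore suffices to treat *close pairs*, those with $0<|x-y|\le\Lambda^{-C_*}|b(x)|$. The large absolute constant $C_*$ is chosen last.

### Step 2. Flat circles

Suppose $b(\xi)\ne0$ and $rg(\xi)\le c_0|b(\xi)|$, with $c_0$ a small absolute constant. By (2.2) and (2.3) there is $r'\in[r,2r]$ such that
$$|\nabla H-\nabla H(\xi)|\le\tfrac1{100}|b(\xi)|\quad\text{on }\partial B(\xi,r'),$$
$$|H(\xi')-H(\xi)-\nabla H(\xi)\cdot(\xi'-\xi)|\le\tfrac1{100}|b(\xi)||\xi'-\xi|\quad\text{for }|\xi'-\xi|\le r'.\tag{3.3}$$
We call this circle *flat*.

Regard $\nabla H(\xi)$ as pointing upwards. The two *side arcs* consist of the points of the circle whose height relative to $\xi$ lies in $[-3r'/5,3r'/5]$. Along them, $H$ increases upwards at rate at least $|b(\xi)|/2$. On the rest of the circle, $|H-H(\xi)|>|b(\xi)|r'/2$. So every value of $H$ on $\overline B(\xi,r'/4)$ is taken exactly twice on the circle, once on each side arc.

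Let $\gamma$ be a closed regular level curve of a function that equals $H$ near $\overline B(\xi,r')$. If $\gamma$ meets $\overline B(\xi,r'/4)$ and has diameter greater than $2r'$, it passes through both of these points. Its part inside the disc is then a single arc. Green's formula on one side of this arc gives
$$\int_{\gamma\cap B(\xi,r')}|b|\,d\mathcal H^1\le\int_{\partial B(\xi,r')}|b|\,d\mathcal H^1+\sqrt2\int_{B(\xi,r')}f\le C|b(\xi)|r.\tag{3.4}$$

### Step 3. Localization

Fix a small absolute constant $c_1>0$. By Vitali's lemma there are countably many discs $D=B(x_D,\rho)$, with
$$x_D\in G_0,\qquad v=|b(x_D)|>0,\qquad\rho=c_1v/\Lambda^2,$$
such that the discs $B(x_D,\rho/10)$ are disjoint and the discs $B(x_D,\rho/2)$ cover $G_0\cap\{b\ne0\}$. Here $v$ and $\rho$ depend on $D$. By (2.1), $v/2\le|b|\le2v$ on $D\cap\{g\le\Lambda\}$. Every close pair lies in one of the discs $D$.

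Call $D$ *quiet* if it contains a point $z$ with $g(z)\le c_1/\Lambda$. Otherwise put $z=x_D$. Choose:

- a flat circle $\Sigma$ centred at $z$, with radius in $[8\rho,16\rho]$;
- a disc $\Omega$ centred at $z$, with radius in $[10\Lambda v,20\Lambda v]$, whose boundary is flat if $D$ is quiet.

For $x\in G_0\cap D$, the arc $X_{[-2,2]}x$ lies in $B(z,5\Lambda v)$, has speed in $[v/(2\Lambda),2\Lambda v]$, and has diameter greater than $32\rho$.

Define
$$f_D=f\,\mathbf 1_{\Omega\cap\{v/(4\Lambda)\le|b|\le4\Lambda v\}},\qquad\nu=f_D\,dx+v\,\mathcal H^1|_{\partial\Omega}.$$
Put $\mu_D=f_D\,dx$ if $D$ is quiet, and $\mu_D=\nu$ otherwise. We claim that
$$\sum_D\mu_D(\mathbb R^2)\lesssim\|f\|_1.\tag{3.5}$$

If $f_D(\xi)\neq0$, then $\rho\gtrsim|b(\xi)|$ and $\rho+|\xi-x_D|\lesssim|b(\xi)|$. By disjointness, this happens for $\lesssim1$ discs. Hence $\sum_Df_D\lesssim f$.

If $D$ is not quiet, then $v\mathcal H^1(\partial\Omega)\lesssim|B(x_D,\rho/10)|$. These disjoint discs lie in $\{g>c_1/\Lambda\}$, which has measure $\lesssim\|f\|_1$. This proves (3.5).

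### Step 4. Removing bad levels

Fix $D$, and choose $\tilde H\in C_c^\infty$ equal to $H$ near $\overline\Omega$. Call $h\in H(D)$ *admissible* if it is a regular value of both $\tilde H$ and $H|_{\partial\Omega}$. Almost every $h\in H(D)$ is admissible, by Sard's theorem.

For admissible $h$, let $\gamma_h$ be the component of $\{\tilde H=h\}$ that meets the right side arc of $\Sigma$. It is a smooth Jordan curve. By Step 2 it contains $G_0\cap D\cap\{H=h\}$.

Let $U_h$ be the component of $(\mathbb R^2\cup\{\infty\})\setminus\gamma_h$ into which $\nabla\tilde H$ points. Traversed upwards, the right side arc crosses each $\gamma_h$ exactly once, entering $U_h$. For $h_1<h_2$ it follows that $\gamma_{h_2}\subset U_{h_1}$ and $\gamma_{h_1}\cap\overline{U_{h_2}}=\emptyset$. Hence $\overline{U_{h_2}}\subset U_{h_1}$, and
$$A=U_{h_1}\setminus\overline{U_{h_2}}$$
is an annulus on the sphere bounded by the two curves. It may contain critical points of $H$.

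The function $h\mapsto\mu_D(U_h)$ is monotone. Call $h$ *bad* if
$$|\mu_D(U_h)-\mu_D(U_{h'})|>L|h-h'|\quad\text{for some admissible }h'.$$
By the one-dimensional maximal inequality, the bad levels have measure at most $C\mu_D(\mathbb R^2)/L$. By (3.4),
$$\int_{\gamma_h\cap G_0\cap D}|b|^{-1}\,d\mathcal H^1\le C\rho/v\le C.$$
So, by the coarea formula, the points of $G_0\cap D$ on bad or inadmissible levels have measure at most $C\mu_D(\mathbb R^2)/L$.

Remove these points from $G_0$ for every $D$, and call the remaining set $G$. By (3.5), we can take $L=\Lambda^C$ so that $|G_0\setminus G|\le\|f\|_1/\Lambda$.

If $h_1<h_2$ are values of $H$ on $G\cap D$, then
$$\nu(A)\lesssim h_2-h_1.\tag{3.6}$$
Only the boundary term for a quiet disc needs proof. By (3.3), $H>h_2$ on the radial segment from $\Sigma$ to $\partial\Omega$ in the direction $\nabla H(z)$. This segment and the arcs $\Sigma\cap\{H>h_2\}$ and $\partial\Omega\cap\{H>h_2\}$ form a connected set. It meets $U_{h_2}$ and avoids $\gamma_{h_2}$, so it lies in $U_{h_2}$. In the same way, $\partial\Omega\cap\{H<h_1\}$ avoids $U_{h_1}$. Thus $A\cap\partial\Omega\subset\{h_1\le H\le h_2\}$, and by flatness its length is at most $C(h_2-h_1)/v$. This proves (3.6).

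### Step 5. Short crosscuts

Let $x,y\in G\cap D$ be a close pair, relabelled so that $h_1=H(x)\le h_2=H(y)$. Put $d=|x-y|$. By (2.3), $h_2-h_1\lesssim vd$. We choose $C_*$ so large that each quantity shown below to be $\lesssim d/v$ is less than $1/10$.

Write $\gamma_j=\gamma_{h_j}$. Parametrize these curves by the flow of $\nabla^\perp\tilde H$, with $\gamma_1(0)=x$ and $\gamma_2(0)=y$. For $|t|\le2$ they coincide with $X_tx$ and $X_ty$. By (3.2), their periods satisfy $P_j\gtrsim1$.

Take a flat circle centred at $x$, with radius in $[4d,8d]$. By Step 2, (3.4) and the lower bound on the speed, $\gamma_j$ meets its right side arc at a time $a_j$ with
$$|a_j|\lesssim d/v.$$
If $h_1=h_2$, then $y=X_{a_1-a_2}x$, and (3.1) follows from the upper bound on the speed. So assume $h_1<h_2$. The part $\sigma_0$ of the side arc between $\gamma_1(a_1)$ and $\gamma_2(a_2)$ is a crosscut of $A$, of length at most $Cd$.

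For each $\zeta\in\gamma_1([-2,2])$, measurably choose $e\in\{\pm e_1,\pm e_2\}$ with $\partial_eH(\zeta)\ge|b(\zeta)|/\sqrt2$. The ray from $\zeta$ in direction $e$ enters $A$. Follow it until the first of these events:

1. it reaches $\partial A$ again;
2. $|b-b(\zeta)|=|b(\zeta)|/4$;
3. it reaches $\partial\Omega$.

Along the resulting segment, $\partial_eH\ge|b(\zeta)|/4\gtrsim v$. So the segment meets $\gamma_1$ only at $\zeta$. In particular, distinct segments with the same direction $e$ are disjoint.

Call $\zeta$ *matched* if event 1 occurs and the segment avoids $\sigma_0$. The segment then ends on $\gamma_2$ and has length $\lesssim(h_2-h_1)/v\lesssim d$.

If event 2 occurs, the integral of $f_D$ over the segment is $\gtrsim v$. Consequently, on a line $\ell$ parallel to $e$, the number of unmatched points with direction $e$ is
$$\lesssim\frac1v\int_{\ell\cap A}f_D\,d\mathcal H^1+\#(\ell\cap A\cap\partial\Omega)+\#(\ell\cap\sigma_0).$$
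At these points, the normal to $\gamma_1$ makes an angle at most $\pi/4$ with $e$. Integrate over $\ell$ and sum over the four directions. By the area formula and (3.6), the unmatched points have total length $\lesssim\nu(A)/v+d\lesssim d$. Since $P_1\gtrsim1$ and the speed is $\gtrsim v$,
$$|\{s\in[-2,2]:\gamma_1(s)\text{ is unmatched}\}|\lesssim d/v.\tag{3.7}$$

### Step 6. Comparing travel times

Take a smooth cutoff $0\le\chi\le1$ that equals $1$ on $[v/(2\Lambda),2\Lambda v]$, is supported in $(v/(4\Lambda),4\Lambda v)$, and satisfies $|\chi'|\lesssim1/v$. Put $\alpha=\chi(|b|)\,b/|b|^2$. Then $|\alpha|\lesssim1/v$, and $|\operatorname{curl}\alpha|\lesssim f_D/v^2$ in $\Omega$.

The line integral of $\mathbf 1_\Omega\alpha$ along $\gamma_j$ is
$$\theta_j(t)=\int_0^t\big(\mathbf 1_\Omega\chi(|b|)\big)(\gamma_j(s))\,ds.$$
This function is nondecreasing and equals $t$ on $[-2,2]$. It also satisfies $\theta_j(t+P_j)=\theta_j(t)+\Pi_j$, where $\Pi_j=\theta_j(P_j)$.

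Let $|s|\le3/2$, and suppose $\gamma_1(s)$ is matched by a segment $\sigma$. The disjoint crosscuts $\sigma_0$ and $\sigma$ divide $A$ into two quadrilaterals. If $W$ is either of them, or $A$ itself, Green's formula on $W\cap\Omega$ gives
$$\Big|\int_{\partial W\cap\Omega}\alpha\cdot d\xi\Big|\le\int_{A\cap\Omega}|\operatorname{curl}\alpha|+\int_{A\cap\partial\Omega}|\alpha|\,d\mathcal H^1\lesssim\frac{\nu(A)}{v^2}\lesssim\frac dv.\tag{3.8}$$
The gradient $\nabla\tilde H$ points into $A$ on $\gamma_1$ and out of $A$ on $\gamma_2$. So the two curves, oriented by the flow, appear in $\partial A$ with opposite signs. Taking $W=A$ gives
$$|\Pi_1-\Pi_2|\lesssim d/v.\tag{3.9}$$

Write $s=a_1+nP_1+u_1$ with $0<u_1<P_1$; here $|n|\lesssim1$. Write the other endpoint of $\sigma$ as $\gamma_2(s')$, where $s'=a_2+nP_2+u_2$ and $0<u_2<P_2$. One of the quadrilaterals is bounded by $\sigma_0$, $\sigma$ and the arcs $\gamma_j([a_j,a_j+u_j])$. The integrals of $\alpha$ over the two crosscuts are $\lesssim d/v$. So (3.8), (3.9) and $|a_j|\lesssim d/v$ give
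$$|\theta_1(s)-\theta_2(s')|\lesssim d/v.$$
As $\theta_1(s)=s$, we get $|\theta_2(s')|<2$. Monotonicity forces $|s'|<2$, hence $\theta_2(s')=s'$ and $|s-s'|\lesssim d/v$.

Now let $|t|\le1$. By (3.7) there is a matched time $s$ with $|t-s|\lesssim d/v$. Then
$$|X_tx-X_ty|\le2\Lambda v|t-s|+|\gamma_1(s)-\gamma_2(s')|+2\Lambda v|s'-t|\lesssim d.$$

Finally, suppose that $x$ and $y$ have periods at most $1$. Then $\gamma_1,\gamma_2$ are their true orbits and $\Pi_j=P_j$. For $t=nP_1+u$ with $0\le u<P_1$,
$$X_tx=X_ux,\qquad X_ty=X_{u+n(P_1-P_2)}y.$$
Since $|n|\lesssim1+|t|$, the estimate at time $u$ and (3.9) give (3.1). ∎

## 4. The estimate for $p>1$

**Proposition 6.** Let $1<p<\infty$, $f\in L^p$ and $K\ge2$. There is a set $G$ with $|\mathbb R^2\setminus G|\le C_p\|f\|_p^pK^{-2p}$ such that $\operatorname{Lip}(X_t|_G)\le e^{C_pK}$ for $|t|\le1$.

We split the gradient according to the speed. For $k\in\mathbb Z$ and $a>0$ put
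$$f_k=f\,\mathbf 1_{\{2^{k-1}<|b|<2^k\}},\qquad N_a(z)=\#\{k:Mf_k(z)>a\}.$$

**Lemma 7.** We have $\|N_a\|_p\le C_p\|f\|_p/a$. Moreover, if $N_a(z)<\infty$, then
$$\sup_{|s|\le t}|X_sz-z|\le\frac{|b(z)|}{a}\,2^{N_a(z)+C(1+at)}.\tag{4.1}$$

*Proof.* The Fefferman–Stein inequality [FS] states that $a\int_{\{M\phi>a\}}w\le C\int|\phi|\,Mw$ for every $w\ge0$. Summing over $\phi=f_k$ gives
$$a\int N_aw\le C\int f\,Mw\le C_p\|f\|_p\|w\|_{p'}.$$
The first assertion follows by duality.

For (4.1), assume $b(z)\ne0$, and let $k_0$ be the least integer with $2^{k_0-1}\ge|b(z)|$. Put $r_k=c2^k/a$, with $c$ a small absolute constant.

Suppose $k\ge k_0$ and $Mf_k(z)\le a$. The function $u=\min\{(|b|-2^{k-1})_+,2^{k-1}\}$ vanishes at $z$ and satisfies $|\nabla u|\le f_k$ almost everywhere. By (2.2), the radii $r\le r_k$ with $\max_{\partial B(z,r)}|b|\ge2^k$ have measure at most $Cr_k^2a2^{-k}\le r_k/4$. Crossing the annulus $\{r_k/2<|\xi-z|<r_k\}$ therefore takes time at least $2^{-k}r_k/4=c/(4a)$.

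These annuli are disjoint. So in time $t$ the trajectory crosses at most $N_a(z)+4at/c$ of the annuli with $k\ge k_0$. This gives (4.1). ∎

*Proof of Proposition 6.*

**Step 1. The good set.** Put $\beta=(p-1)/(4p)$ and $a_i=K2^{(1-\beta)i}$. Let $G$ consist of the points $x$ such that
$$g(x)\le K^2,\qquad\int_{-2}^2g(X_sx)^p\,ds\le K^{2p},\tag{4.2}$$
$$|\{s\in[-2,2]:N_{a_i}(X_sx)>K2^{-\beta i}\}|\le2^{-i}\quad\text{for all }i\ge0.\tag{4.3}$$
Condition (4.2) fails on a set of measure at most $C_p\|f\|_p^pK^{-2p}$. By Lemma 7, the $i$-th condition in (4.3) fails on a set of measure at most
$$\frac{C_p2^i\|f\|_p^p}{(a_iK2^{-\beta i})^p}=C_p\|f\|_p^pK^{-2p}2^{-i(p-1)/2}.$$
Summing gives the required bound on $|\mathbb R^2\setminus G|$.

Fix a small absolute constant $c_2$. Let $\tau=2^{2-n}$, where $n$ is the least integer with $K^2\tau^{1-1/p}\le c_2$. Then $n\le C_p\log K$. By Hölder's inequality, for $x\in G$,
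$$\int_Ig(X_sx)\,ds\le c_2\qquad\text{if }I\subset[-2,2],\ |I|\le\tau.\tag{4.4}$$
By (2.4), the relative change of the velocity on such an interval is at most $1/100$.

**Step 2. The ratio of speeds.** Fix $x\in G$. Choose nested closed dyadic subintervals $[-2,2]=I_0\supset\dots\supset I_n$, with $|I_i|=2^{2-i}$, that contain a time of minimal speed. Let $V_i$ be the maximal speed on $I_i$. Then $V_n$ is at most twice the minimal speed.

For $i<n$, condition (4.3) provides $s\in I_{i+1}$ with $N_{a_i}(X_sx)\le K2^{-\beta i}$. Also $a_i\ge1$ and $a_i|I_i|=4K2^{-\beta i}$. We apply (4.4) near a time of maximal speed in $I_i$, and (4.1) at $z=X_sx$. This gives
$$\tfrac12\tau V_i\le\operatorname{diam}X_{I_i}x\le V_{i+1}\,2^{C(1+K2^{-\beta i})}.$$
Multiplying these inequalities yields $V_0\le\exp(Cn^2+C_pK)V_n$.

Since $n^2\le C_pK$, we can choose $\Lambda=e^{C_pK}\ge\max\{K^2,1/\tau\}$ so that, for every $x\in G$, the speeds on $[-2,2]$ differ by a factor at most $\Lambda$.

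**Step 3. Two trajectories.** We resynchronize the trajectories at short intervals, in the spirit of [M, Lemma 3.2].

Let $x,y\in G$, with $v=|b(x)|\ge|b(y)|$ and $d=|x-y|$. As in Section 3, we may assume $0<d\le\Lambda^{-C_*}v$ for a large absolute constant $C_*$. By (2.3), $|H(x)-H(y)|\le2vd$.

Starting from $s_0=s_0'=0$, we construct times with $\tau/2\le s_{j+1}-s_j\le\tau$ and
$$d_j:=|X_{s_j}x-X_{s_j'}y|\le4\Lambda d,\qquad|s_j-s_j'|\le8j\Lambda^2d/v.\tag{4.5}$$
We stop when $s_j\ge1$. There are at most $3\Lambda$ steps, so all the times used lie in $[-2,2]$.

Assume (4.5) for $j$. By (2.1), (4.4) and Gronwall's lemma,
$$|X_{s_j+u}x-X_{s_j'+u}y|\le2d_j\qquad(0\le u\le\tau).\tag{4.6}$$
By (4.4), we can choose $u\in[\tau/2,\tau]$ so that $z=X_{s_j+u}x$ and $z'=X_{s_j'+u}y$ satisfy $g(z)+g(z')\le\Lambda$.

Write $z'-z=\theta b(z)+w$ with $w\perp b(z)$. Then
$$|\theta|\le2d_j/|b(z)|\le8\Lambda^2d/v\le\tau.$$
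Conservation of $H$ and (2.3) give
$$|w|\le\frac{2vd+C\Lambda d_j^2}{|b(z)|}\le2\Lambda d+\frac{d_j}4.$$
By (2.1), $|b(z')-b(z)|\le C\Lambda d_j\le|b(z)|/100$. Hence $|b(X_sz')-b(z)|\le|b(z)|/10$ for $|s|\le|\theta|$.

Set $s_{j+1}=s_j+u$ and $s_{j+1}'=s_j'+u-\theta$. Then
$$d_{j+1}\le|w|+\tfrac1{10}|\theta||b(z)|\le2\Lambda d+\tfrac12d_j\le4\Lambda d.$$
This completes the induction.

For $t\in[0,1]$, (4.5) and (4.6) give
$$|X_tx-X_ty|\le8\Lambda d+\Lambda v\cdot24\Lambda^3d/v\le32\Lambda^4d.$$
Negative times are symmetric. ∎

## 5. Proofs of Theorems 1 and 2 and of Corollary 4

We use two results of Ambrosio [A] for bounded divergence-free $BV_{\rm loc}$ fields.

- Bounded solutions of the continuity equation are unique and are transported by $X_t$.
- If $b_n$ are mollifications of $b$, with flows $X^n$, then along a subsequence $X_t^nx\to X_tx$ locally uniformly in $t$, for almost every $x$.

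Note that $\|Db_n\|_p\le\|Db\|_p$.

**Proof of Theorem 1.** For smooth fields, replace $b$ by $Tb$. Apply Proposition 5 with $\log\Lambda=C(1+\lambda)$, or Proposition 6 with $K=C_p(1+\sqrt\lambda)$.

In general, let $G_n$ be the resulting good sets for $b_n$, and let $L$ be the common Lipschitz bound. For rational $t\in[-T,T]$, extend $(X^n_t-\mathrm{id})|_{G_n}$ to an $(L+1)$-Lipschitz map on $\mathbb R^2$ bounded by $|t|\|b\|_\infty$. Pass to a subsequence along which all these extensions converge locally uniformly. Then put $G=\limsup G_n$.

By Fatou's lemma, $|\mathbb R^2\setminus G|\le\varepsilon$. On $G$, apart from one null set, $X_t-\mathrm{id}$ equals the limit of the extensions. This proves the estimate for rational $t$, and by continuity for all $|t|\le T$.

On the torus, assume that $b$ is nonconstant and lift it to $\nabla^\perp H$, where $H$ is periodic plus linear. Take $\chi\in C_c^\infty$ equal to $1$ on $[-1,1]^2$, and set $b^N=\nabla^\perp(\chi(\cdot/N)H)$. For large $N\in4\mathbb N$,
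$$\|Db^N\|_p\le CN^{2/p}\|Db\|_{L^p(\mathbb T^2)},$$
and the two flows agree on $[0,N/2]^2$ for $|t|\le T$.

Apply the planar result with exceptional measure $\varepsilon N^2/16$. Some $2\times2$ square in $[0,N/2]^2$ meets the exceptional set in measure at most $\varepsilon$. Let $E$ be the projection of this intersection to the torus. Any two points of the torus have lifts in that square which realize their distance, so the estimate follows. ∎

**Proof of Theorem 2.** Assume $m>0$ and put $T=\varepsilon/m+4m/\delta^2$.

Every bounded function vanishing outside $Z=\{b=0\}$ is a stationary solution of the continuity equation. Hence almost every point of $Z$ is fixed by the flow, and the complement of $Z$ is invariant up to null sets.

Let $Y$ be the set of $x\notin Z$ whose trajectory has speed at least $\delta$ for at least half of $[0,T]$. By Chebyshev's inequality,
$$|\mathbb R^2\setminus(Z\cup Y)|\le2|\{0<|b|<\delta\}|\le\varepsilon/2.$$
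For almost every $x\in Y$, lower semicontinuity gives
$$\liminf_n\int_0^T|\partial_sX_s^nx|^2\,ds\ge T\delta^2/2>2m.$$

Since $b_n$ has compact support, Sard's theorem shows that almost every nonstationary point lies on a closed orbit $\gamma$ of $b_n$. If $P$ is its period, Green's formula gives
$$\int_0^P|\partial_sX^n_sx|^2\,ds=\oint_\gamma b_n\cdot d\xi\le\sqrt2\,m.$$
So almost every $x\in Y$ is periodic under $X^n$, with period at most $T$, for all large $n$. In the limit, its entire orbit under $X$ is $X_{[0,T]}x$.

Apply Proposition 5 to $Tb_n$ with exceptional measure $\varepsilon/2$. Repeat the extension argument above, now also for all rational $t$ on the set of points of $G_n$ with period at most $T$, along a common subsequence. We obtain a set $G$ with $|\mathbb R^2\setminus G|\le\varepsilon/2$ and a constant $L=\exp(C(1+Tm/\varepsilon))$ such that
$$\operatorname{Lip}(X_t|_G)\le L\quad(|t|\le T),\qquad\operatorname{Lip}(X_t|_{G\cap Y})\le L(1+|t|/T)\quad(t\in\mathbb R).$$
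We take $G$ to exclude the null sets above.

If $x\in G\cap Y$ and $y\in G\cap Z$, then for each $t$ there is $s\in[0,T]$ with
$$|X_tx-X_ty|=|X_sx-X_sy|\le L|x-y|.$$
Pairs in $G\cap Z$ are fixed. Since $1/T\le m/\varepsilon$ and $Tm/\varepsilon=1+4m^2/(\varepsilon\delta^2)$, the theorem holds on $G\cap(Y\cup Z)$. ∎

**Proof of Corollary 4.** Apply Theorem 1 with $\varepsilon=k/4$, and let $L$ be the resulting bound for $X_{-T}$. Choose $x\in\mathbb T^2$ and $z\in B(0,\eta)$ uniformly and independently. With probability at least $k$, exactly one of $x$ and $x+z$ lies in $X_T(A)$. When this happens, either one of them lies in $E$, or $X_{-T}x$ is within distance $L\eta$ of $\partial A$. Hence $k\le k/2+4L\eta$, so $L\ge k/(8\eta)$. Taking logarithms gives the result. ∎

## 6. Proof of Theorem 3

For each large integer $K$ we construct a smooth field supported in a fixed disc, and a time $0<t\le C$, such that
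$$\|DX_t\|\ge e^{cK}\quad\text{on a set of measure at least }c.\tag{6.1}$$
In case (a) the field will satisfy $\|b\|_\infty+\|Db\|_1\le CK$. In case (b) it will satisfy $\|Db\|_\infty\le CK^2$.

This suffices. At density points of $\mathbb R^2\setminus E$, the operator norm $\|DX_t\|$ is at most $\operatorname{Lip}(X_t|_{\mathbb R^2\setminus E})$. We then replace $b$ by $(t/T)b$, taking $K=\lfloor c'T\rfloor$ in case (a) and $K=\lfloor c'\sqrt T\rfloor$ in case (b), with $c'$ small.

By the coarea formula, area equals $dh\,dt$ along regular orbits. So if one closed orbit, of period $P(h)$, is chosen on each level, then
$$\int P(h)\,dh\le|\operatorname{supp}b|\le C.\tag{6.2}$$

### 6.1. Case (a)

We first create a region of exponentially small speed by a snowflake construction, of the kind familiar from quasiconformal mapping. We then insert a shear there.

**The slow region.** Identify $\mathbb R^2$ with $\mathbb C$. For small $a>0$ put
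$$\Gamma(\zeta)=q_1\int_0^\zeta e^{ia\sin2\pi\xi}\,d\xi,\qquad q_1^{-1}=\int_0^1\cos(a\sin2\pi s)\,ds<1.$$
Then $\Gamma-\mathrm{id}$ is $1$-periodic, and $|\Gamma'|=q_1>1$ on the real axis. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
$$\varphi(\zeta)=\zeta+\chi(\operatorname{Im}\zeta)(\Gamma(\zeta)-\zeta).$$
Fix $a$ so small that $\|D\varphi-I\|\le1/2$. Then $\varphi$ is a diffeomorphism. Fix $N\ge4$ and $q>1$ such that $\varphi$ is holomorphic, with $|\varphi'|\ge q$, on $\{|\operatorname{Im}\zeta|<1/N\}$.

Put
$$S_k=\{|\operatorname{Im}\zeta|<N^{-k}\},\qquad\varphi_k(\zeta)=N^{-k}\varphi(N^k\zeta),\qquad F_j=\varphi_0\circ\dots\circ\varphi_{j-1},\qquad F=F_K.$$
The map $\varphi_k$ preserves $S_k$, is the identity outside $S_k$, and is holomorphic on $S_{k+1}$. Hence $F_j$ is holomorphic on $S_j$, where the chain rule gives
$$|F_j'|\ge q^j,\qquad|F_j''/F_j'|\le C\sum_{k<j}N^k(3/2)^{j-1-k}\le CN^j.$$

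For $j<K$ we have $F=F_j\circ\varphi_j$ on $S_j\setminus S_{j+1}$. On this set, and on $S_K$ for $j=K$, the two singular values of $DF$ are therefore comparable and at least $cq^j$, and $|D^2F|\le CN^j|DF|$. Moreover $F=\mathrm{id}$ outside $S_0$, and $|F-\mathrm{id}|\le C$.

Fix a radial $H_0\in C_c^\infty$ equal to $|\zeta|^2/2$ for $|\zeta|\le4$. Put $H=H_0\circ F^{-1}$ and $b=\nabla^\perp H$. Then $|b|\le C$ everywhere, and $|b|\le Cq^{-K}$ on $F(S_K)$. Differentiating $H\circ F=H_0$ twice gives
$$(|D^2H|\circ F)\det DF\le C|D^2H_0|+C|\nabla H_0|\,|D^2F|/|DF|.$$
Since $|S_j\cap\operatorname{supp}H_0|\le CN^{-j}$, we obtain $\|Db\|_1\le CK$.

The curves $F(\partial B(0,r))$, $2<r<3$, are orbits. Outside $S_0$ the motion on them is a rotation with unit angular speed. By (6.2), for at least half of these radii the period is at most an absolute constant $C_0$.

Averaging over $t\in[C_0,2C_0]$, we find a time $t$ in this interval and a set $Y$ with $|Y|\ge c$, contained in these orbits, such that $x,X_tx\notin S_0$ for $x\in Y$. In particular, $|b(x)|\ge2$ and $|b(X_tx)|\ge2$ for $x\in Y$.

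**The shear.** Choose a smooth $\kappa_0\ge0$, compactly supported in $S_K\cap\{1<|\zeta|<4\}$, such that
$$\int\kappa_0\le C,\qquad\int_0^{2\pi}\kappa_0(re^{i\theta})\,d\theta=1\quad(2\le r\le3).$$
Define $\kappa$ by $(\kappa\circ F)\det DF=\kappa_0$. On the orbits above, the time element is $\det DF\,d\theta$. Therefore
$$\int_0^t\kappa(X_sx)\,ds\ge1\quad(x\in Y),\qquad q^{2K}\int\kappa|b|^2\le C.$$

Set $H^\pm=H\pm q^{2K}L^{-2}\kappa\sin(LH)$, with fields $b^\pm$ and flows $X^\pm$. As $L\to\infty$ with $K$ fixed,
$$b^\pm=b+O(1/L),\qquad Db^\pm=Db\mp q^{2K}\kappa\sin(LH)\,b\otimes\nabla H+O(1/L).$$
Thus $\|b^\pm\|_\infty+\|Db^\pm\|_1\le CK$ for large $L$.

On bounded time intervals, $X^\pm=X+O(1/L)$. Conservation of $H^\pm$ gives $LH(X^\pm_sx)=LH(x)+O(1/L)$. Gronwall's lemma for the variational equation now yields
$$DX_t^\pm(x)=DX_t(x)\mp q^{2K}\sin(LH(x))\Big(\int_0^t\kappa(X_sx)\,ds\Big)\,b(X_tx)\otimes\nabla H(x)+O(1/L).$$
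To check the main term, differentiate it in $t$ and use $\nabla H\cdot b=0$ and $\nabla H(X_tx)^{\mathsf T}DX_t(x)=\nabla H(x)^{\mathsf T}$.

The image under $H$ of Lebesgue measure on $Y$ is absolutely continuous. So $|\sin(LH)|\ge1/2$ on at least half of $Y$ when $L$ is large. At each such point the rank-one term has norm at least $2q^{2K}$, and hence $\|DX^\pm_t\|\ge q^{2K}$ for one of the signs. One sign works on at least a quarter of $Y$. This proves (6.1) in case (a).

### 6.2. Case (b)

The Hamiltonian will increase along a discrete Hilbert curve. The construction is related to Whitney's example [W] and to those in [ABC, M].

Let $n=2^K$. The Hilbert ordering assigns to the points $(i,j)\in\{0,\dots,n-1\}^2$ the distinct values
$$h_{ij}\in\Big\{0,\frac1{n^2-1},\frac2{n^2-1},\dots,1\Big\}.$$
We use three of its standard properties:

- consecutive values are assigned to lattice neighbours;
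- every dyadic square block receives a set of consecutive values;
- $h_{00}=0$ and $h_{n-1,0}=1$.

For $1\le i<n$, let $w_i$ be $1/n$ times the largest power of $2$ dividing $i$, and put $\ell_i=1/n+w_i/K$. Since $\sum w_i=K/2$, we have $\sum\ell_i\le3/2$. Also put $w_0=w_n=\ell_0=\ell_n=1$. Define nodes by $\xi_{-1}=0$ and $\xi_i=\xi_{i-1}+\ell_i$.

Fix a smooth $\psi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\psi'>0$ on $(0,1)$. Set
$$\phi_i(s)=\psi\Big(\frac{s-\xi_{i-1}}{\ell_i}\Big)-\psi\Big(\frac{s-\xi_i}{\ell_{i+1}}\Big),\qquad H(x_1,x_2)=\sum_{i,j=0}^{n-1}h_{ij}\phi_i(x_1)\phi_j(x_2).$$
Then $H$ is smooth and supported in $[0,4]^2$.

**The gradient bound.** Extend $h_{ij}$ by zero. For $1\le i<n$, the points $(i-1,j)$ and $(i,j)$ lie in a common dyadic block of side $2nw_i$. Consider the corner values of the cell $[\xi_{i-1},\xi_i]\times[\xi_{j-1},\xi_j]$. Their horizontal differences are at most $Cw_i^2$, and likewise their vertical differences are at most $Cw_j^2$. The mixed second difference is then at most $C\min(w_i^2,w_j^2)\le Cw_iw_j$. These bounds also hold on the boundary cells. Since $\ell_i\ge w_i/K$, we conclude that $\|D^2H\|_\infty\le CK^2$.

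**The orbits.** Join the points $(\xi_i,\xi_j)$ in the Hilbert order. Along this path $H$ increases from $0$ to $1$, with nonzero derivative away from the nodes. Close the path to a Jordan polygon by three segments:
$$(\xi_{n-1},\xi_0)\to(\xi_{n-1},\xi_{-1})\to(\xi_0,\xi_{-1})\to(\xi_0,\xi_0).$$
On the first segment $H$ decreases from $1$ to $0$. On the other two it vanishes.

Almost every level $h\in(0,1)$ is regular and meets the polygon in exactly two points, transversally. A closed orbit cannot cross a Jordan curve exactly once. So a single orbit $\gamma_h$ contains both points.

One of these points lies on the left side of the unit square $Q=[\xi_{n-1},\xi_n]\times[\xi_{-1},\xi_0]$. On this square,
$$H=(1-\psi(x_1-\xi_{n-1}))\,\psi(x_2),$$
which is independent of $K$ up to translation. Hence $|b|\ge c$ on $Q'=Q\cap\{1/4\le H\le3/4\}$. For $h\in[1/4,3/4]$, the orbit $\gamma_h$ spends time at least $c$ in $Q'$ during each period.

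The other point lies on the Hilbert path. Let $S$ be the union of the cells spanned by the dyadic $2\times2$ blocks. These cells are squares of side between $1/n$ and $2/n$, and $|b|\le C/n$ on them. Three out of every four consecutive edges of the path are sides of such cells.

Suppose $\gamma_h$ crosses one of these edges in its middle third. Its arc in the cell ends on a different side, so the arc has length at least $1/(3n)$. The orbit therefore spends time at least $c$ in $S$ during each period.

The levels $h\in[1/4,3/4]$ with this property have measure at least $c$. By (6.2), this remains true, with a smaller $c$, after discarding the levels whose period exceeds a large absolute constant $C_0$. Let $Y$ be the union of the sets $\gamma_h\cap S$ over the remaining levels. Then $|Y|\ge c$, and each point of $Y$ spends time at least $c$ in $Q'$ during $[0,C_0]$.

By Fubini's theorem, there is $t\in(0,C_0]$ such that $X_tx\in Q'$ on a subset of $Y$ of measure at least $c$. On this subset, the identity $DX_t(x)b(x)=b(X_tx)$ gives
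$$\|DX_t(x)\|\ge\frac{|b(X_tx)|}{|b(x)|}\ge c\,2^K.$$
This proves (6.1) in case (b), and with it Theorem 3. ∎
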